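# Rigorous Study of the Compensation Point of a Three-Dimensional Mixed Ising Ferrimagnet

Claude

*Autonomous unpublished manuscript*

We study the mixed spin 1/2–spin 1 Ising ferrimagnet on the infinite cubic lattice, with antiferromagnetic exchange of strength $J$, ferromagnetic exchange $J_2$ between the spins 1/2, crystal field $D$ and external field $H$. At $H=0$ we prove that a compensation point occurs for some $J_2\ge0$ if and only if $D>-3J$. For $D\ge-2J$ and every $J_2\ge0$, any compensation temperature lies between $T_\infty$ and $1.1\,T_\infty$, where $3e^{-6J/T_\infty}+e^{-(3J+D)/T_\infty}=1$. In this range the magnetization changes sign if $J_2\ge T_\infty/2$, and does not if $J_2<T_\infty/3-J/2$. As $D$ decreases to $-3J$, every $J_2>0$ gives a compensation point, at a temperature asymptotically proportional to $\min(J,J_2)$. For $H\ne0$ there is no equilibrium compensation point, and for $J_2\ge2.7J$ and $|H|<6J$ a first-order transition takes its place.

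## 1. Introduction

The sublattice moments of a ferrimagnet can cancel at a temperature where both are still ordered. Such compensation points are used in magneto-optical recording, and mixed Ising systems are the simplest models that have them. Buendía and Hurtado [1] simulated the spin 1/2–spin 1 model on the cubic lattice, following work in two dimensions [2, 3]. They reported that compensation requires a minimum next-nearest-neighbor coupling $J_2$, that its temperature hardly depends on $J_2$, and that a small field raises it. Selke and Oitmaa [4] later found numerically that the cubic model compensates even at $J_2=0$ in a narrow range of crystal fields, $-3J<D<-2.75J$ in our units. Further couplings have been simulated on the square lattice [5]. Exact solutions exist for special planar and tree-like lattices [6 to 8], including thermal first-order transitions in a field on the Lieb lattice [8]. For the cubic lattice, the results on compensation known to us are all numerical or approximate.

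Here we prove when this model has a compensation point and locate it, with explicit constants that cover the couplings $J_2=D=2J$ simulated in [1]. We also find a regime where the independence of $J_2$ fails, and we show that the compensation points seen in a field are not equilibrium properties. The main step is an exact formula for the sign of the magnetization, in which $J_2$ enters only through the weights of an average of three known functions.

## 2. The Model and Its Equilibrium States

Spins $\sigma=\pm1/2$ occupy the even sites of $\mathbb Z^3$ and spins $S=0,\pm1$ the odd sites. The Hamiltonian is that of [1],

$$\mathcal H=-J_1\sum_{\langle nn\rangle}\sigma_iS_j-J_2\sum_{\langle nnn\rangle}\sigma_i\sigma_k-D\sum_jS_j^2-H\Big(\sum_i\sigma_i+\sum_jS_j\Big),\tag{1}$$

with $J=-J_1>0$ and $J_2\ge0$. The $J_2$ bonds form a face-centered cubic lattice. We set $k_B=1$ and

$$\tau=-2\sigma,\quad\beta=1/T,\quad K_1=\beta J/2,\quad K_2=\beta J_2/4,\quad b=\beta H,\quad\varepsilon=D+3J.$$

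In the variables $\tau$ and $S$ all couplings are ferromagnetic.

Let $n_j$ be the sum of the six spins $\tau$ next to the odd site $j$. Summing over the $S$ spins leaves the weight $\exp[K_2\sum\tau_i\tau_k+\sum_j\varphi(n_j)]$, where

$$\varphi(n)=\ln W(n)-\frac{bn}{12},\qquad W(n)=1+2e^{\beta D}\cosh(K_1n+b).\tag{2}$$

In a translation-invariant Gibbs state we write $m=\langle\tau_i\rangle=\langle n_j\rangle/6$. The total magnetization per site is

$$M=\frac12\Big\langle f(K_1n_j+b)-\frac{n_j}{12}\Big\rangle,\qquad f(x)=\frac{2\sinh x}{e^{-\beta D}+2\cosh x}.\tag{3}$$

Since $f'$ is the variance of a single spin $S$, we have $0<f'<1$.

The function $\varphi$ is convex, so the FKG inequality holds, with its usual consequences [9]. The boundary conditions $\tau=\pm1$ give a maximal state $\mu^+$ and a minimal state $\mu^-$. Both are ergodic and invariant under the lattice symmetries that preserve the sublattices. Their magnetizations $m^+$ and $m^-$ are respectively upper and lower semicontinuous in $T$.

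At $H=0$ we always use $\mu^+$. There the first Griffiths inequality also holds: every product of spins has a nonnegative average. A *compensation point* is a temperature $T_{\rm comp}$ with $m>0$ at which $M$ vanishes or changes sign, the latter meaning that $M$ takes both signs arbitrarily close to it. We call it *regular* if $M(T_{\rm comp})=0$.

## 3. The Basic Estimates

### 3.1 Sign of the magnetization

Put $u=e^{J/T}$ and $P_n=(24/n)\sinh K_1n-2\cosh K_1n$, that is,

$$P_2=5u-7u^{-1},\qquad P_4=2u^2-4u^{-2},\qquad P_6=u^3-3u^{-3}.\tag{4}$$

**Lemma 1.** *Let $H=0$. If $m=0$, then $M=0$. If $m>0$, then $M$ is a positive multiple of $Q-e^{-D/T}$, where $Q$ is a convex combination of*

$$Q_1=P_6,\quad Q_2=\frac{P_4+P_6}{2},\quad Q_3=\frac{5P_2+3P_6}{8},\quad Q_4=\frac{P_4+Q_3}{2}.\tag{5}$$

*Proof.* Fix $j$ and let $\delta_n=\mu^+(n_j=n)-\mu^+(n_j=-n)$ for $n=2,4,6$. We first show that $\delta_n\ge0$, by a symmetry argument in the spirit of [10].

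Let $U$ be a set of at most two neighbors of $j$. Some lattice symmetry fixing $j$ exchanges $U$ with a disjoint set $V$. It is an exchange of two axes if $U$ is an opposite pair, and the inversion through $j$ otherwise. Write $U_\pm$ for the event that $\tau=\pm1$ on $U$. This symmetry and spin reversal give

$$\mu^+(U_-V_+)=\mu^+(U_+V_-)=\mu^-(U_-V_+).$$

By FKG, $\mu^+$ still dominates $\mu^-$ when both are conditioned on $U_-V_+$. If $R$ is the set of remaining neighbors, it follows that

$$\mu^+(U_-V_+R_+)\ge\mu^-(U_-V_+R_+)=\mu^+(U_+V_-R_-).$$

Summing over the sets $U$ of a given size yields $\delta_n\ge0$. Since $6m=\sum n\delta_n$, the case $m=0$ follows from (3).

Now let $m>0$ and $d_n=\delta_n/W(n)$. Equation (3) becomes

$$M=\frac{e^{\beta D}}{24}\sum_{n=2,4,6}n\,d_n\,\big(P_n-e^{-\beta D}\big).\tag{6}$$

Thus $Q=\sum\lambda_nP_n$, where the probabilities $\lambda_n$ are proportional to $nd_n$.

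For a set $Y$ of neighbors of $j$ let $\tau_Y=\prod_{i\in Y}\tau_i$. Up to a positive factor, $\langle\tau_Y/W(n_j)\rangle$ is a correlation in the ferromagnet with $S_j$ removed, so it is nonnegative. At $n_j=6,4,2$ the sum of $\tau_Y$ over $|Y|=3$ equals $20,0,-4$, and the sum over $|Y|=5$ equals $6,-4,2$. Both sums are odd in $n_j$. Hence

$$20d_6-4d_2\ge0,\qquad6d_6-4d_4+2d_2\ge0,$$

or $3\lambda_2\le5\lambda_6$ and $\lambda_4\le1/2$. These conditions define a quadrilateral whose vertices give (5). ∎

### 3.2 Order of the $\sigma$ sublattice

Let $\omega(p)=\sum_e(1-\cos p\cdot e)$, summed over the twelve $J_2$ bond vectors, and let $dp$ be the normalized measure on the Brillouin zone. Watson's integral for this lattice [11] is $12\int dp/\omega=1.34466\ldots$. We define

$$\kappa=4\int\frac{dp}{\omega(p)}=0.44822\ldots$$

**Lemma 2.** *For $J_2>0$ and all $D$, $H$ and $T$,*

$$(m^\pm)^2\ge1-\kappa T/J_2.\tag{7}$$

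This is an infrared bound of the type of [12, 13]. The six families of diagonal mirrors that we need do not fit the usual periodic box, so we give a proof in infinite volume.

*Proof.* Averages refer to $\mu^+$ or to $\mu^-$. For a finitely supported real function $g_{ik}=-g_{ki}$ on the $J_2$ bonds, define

$$X(g)=\sum_{\rm bonds}g_{ik}(\tau_i-\tau_k),\qquad q(g)=K_2\langle X(g)^2\rangle-\|g\|^2,$$

where $\|g\|^2=\sum_{\rm bonds}g_{ik}^2$. We claim that $q\le0$.

*One reflection.* Choose a bond direction $e$ and an integer $l$. The reflection $\theta x=x-(x\cdot e-l)e$ preserves both sublattices. The only bonds of (1) with ends strictly on opposite sides of its mirror are $J_2$ bonds $\{i,\theta i\}$ parallel to $e$. Every bond parallel to $e$ crosses exactly one of these mirrors.

Let $g'$ equal $g$ in one closed half-space, its mirror image in the other, and zero on the crossing bonds. Define $g''$ in the same way from the other half-space. Put $Z(g)=\langle\exp[K_2X(g)-K_2\|g\|^2/2]\rangle$. Up to constants, this insertion replaces each bond factor $e^{K_2\tau_i\tau_k}$ by $e^{-K_2(\tau_i-\tau_k-g_{ik})^2/2}$.

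Take a finite $\theta$-symmetric volume, keep the $S$ spins, and fix the spins on the mirror. Write the Gaussian factor of each crossing bond as a Fourier integral. The two sides then factorize, and the crossing values of $g$ appear only in phases. The Schwarz inequality gives $Z(g)^2\le Z(g')Z(g'')$, which persists in infinite volume. Since $\langle X(g)\rangle=0$, expansion to second order in $g$ yields

$$q(g)\le\tfrac12[q(g')+q(g'')].\tag{8}$$

*Repeated reflections.* Keep $e$ fixed. Call a mirror active if $g\ne0$ on some bond crossing it, and let $N$ be the number of active mirrors. If $N>0$, choose a median active mirror and replace $g$ by $g'$ or $g''$ with probability $1/2$ each. If $N=0$, leave $g$ unchanged. Iteration gives random functions $g_t$, and $q(g)\le\mathbb E\,q(g_t)$ by (8).

A step with $N>0$ never increases $N$, and lowers it by one on average. Hence $\mathbb EN_t\to0$. On each active mirror the crossing values of $g_t$ are a copy, up to sign, of those of $g$ on one of its active mirrors. The part of $g_t$ parallel to $e$ therefore has $\ell^1$ norm at most a constant times $N_t$, and this norm tends to zero in mean square. The squared norm of the remaining part has constant expectation.

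If $g$ lives only on bonds parallel to $e$, this proves $q(g)\le0$. A general $g$ is a sum of six such parts, so the Schwarz inequality gives $s=\sup q(g)/\|g\|^2\le5$. Suppose that $s>0$, and for each $g$ choose the direction $e$ that carries its largest part. Then

$$q(g)\le s\lim_t\mathbb E\|g_t\|^2\le\tfrac56s\|g\|^2,$$

which contradicts the definition of $s$. The claim follows.

*The sum rule.* Let $\nu$ be the spectral measure of the covariance of $\tau$. Its total mass is $1-m^2$, and $\nu(\{0\})=0$ by ergodicity. Taking $g_{ik}=h_i-h_k$ gives $K_2\int|\hat h|^2\omega^2d\nu\le\int|\hat h|^2\omega\,dp$ for all finitely supported $h$. Hence $d\nu\le dp/(K_2\omega)$ away from $p=0$, and integration gives (7). ∎

### 3.3 Low-temperature expansion

At $H=0$ define

$$c_n=f(K_1n)-\frac n{12},\qquad w_1=e^{-6J_2/T}\Big[\frac{W(4)}{W(6)}\Big]^6.$$

**Lemma 3.** *For $H=0$ and $T\le J_2/2$, $M$ is continuous in $T$. In this range, uniformly in $J$ and $D$,*

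$$2M=c_6+6w_1(c_4-c_6)+O(e^{-11J_2/T}).\tag{9}$$

*Proof.* Call a $J_2$ bond broken if its spins differ. The neighbors of an odd site form an octahedron with twelve bonds. Each bond lies in two octahedra, and each triangle of bonds is a face of one.

A *contour* is a component of broken bonds connected through triangles. A *polymer* is a component connected through octahedra. Either kind of set $\gamma$ meets every triangle in zero or two bonds, so it is the boundary of a unique finite set $V(\gamma)$ of even sites. The partition function is that of a gas of polymers that share no octahedron, with weights

$$w(\gamma)=e^{-2K_2|\gamma|}\prod_j\frac{W(n_j)}{W(6)}.$$

The product runs over the octahedra met by $\gamma$, where $\gamma$ determines $|n_j|$. Thus $|w(\gamma)|\le e^{-\ell|\gamma|}$ with $\ell=2K_2\ge1$.

At most $2^{k-1}$ contours of size $k$ contain a given bond. Indeed, a contour is recovered by repeatedly taking the first triangle with exactly one known broken bond and choosing the second. The size is even, and equals 12 when $V$ is a single site. Otherwise it is at least 22, since two sites lie on at least 11 lattice lines and each line contributes two bonds.

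An octahedron met by $\gamma$ contains at least four of its bonds, so $\gamma$ meets at most $|\gamma|/2$ octahedra. A contour occupies four faces of such an octahedron if it separates one vertex from the rest, and at least six otherwise. Two contours can therefore share an octahedron only by cutting off opposite vertices. So each octahedron attaches at most one further contour, through a prescribed bond.

Let $x=e^{-0.98}$, and let $G_t$ be the sum of $x^{|\gamma|}$ over polymers that contain a given bond and have at most $t$ contours. The counting above gives

$$G_{t+1}\le2x^{12}(1+G_t)^6+\sum_{k\ge22,\ k\ {\rm even}}2^{k-1}x^k(1+G_t)^{k/2}.$$

The right side is below $0.003$ at $G_t=0.005$, so $G_t\le0.005$ for all $t$. The sum of $x^{|\gamma'|}$ over polymers incompatible with $\gamma$ is then at most $(|\gamma|/2)(12/4)(0.005)<0.01|\gamma|$.

We now use the Kotecký–Preiss theorem [14]. Suppose that $a,d\ge0$ and that $\sum|w(\gamma')|e^{a(\gamma')+d(\gamma')}\le a(\gamma)$ for all $\gamma$, the sum being over $\gamma'$ incompatible with $\gamma$. The theorem states that the logarithm of the partition function is a sum of cluster terms $\Phi(C)$, and that $\sum|\Phi(C)|e^{d(C)}\le a(\gamma)$ over the clusters incompatible with $\gamma$. We have verified its hypothesis with $a=0.01|\gamma|$ and $d=(\ell-0.99)|\gamma|$.

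The average $\langle\tau_Y\rangle$ is a ratio of two such partition functions, with weights $(-1)^{|Y\cap V(\gamma)|}w(\gamma)$ in the numerator. Only clusters in which some $V(\gamma)$ meets $Y$ contribute to its logarithm. Such a cluster of total size $k$ contains one of the first $k$ bonds on a fixed lattice ray from a point of $Y$. These clusters therefore contribute $O(ke^{-(\ell-0.99)k})$, and the series converges uniformly. Below size 22 there are only single-site polymers, so

$$\langle\tau_Y\rangle=1-2|Y|w_1+O(e^{-44K_2}).$$

The quantity averaged in (3) is a linear combination of the $\tau_Y$ with bounded coefficients, and the lemma follows. ∎

## 4. Results

### 4.1 Dependence on the next-nearest-neighbor interaction ($J_1$–$J_2$–$D$ model)

Let $D>-3J$. For $T\ge6J$ every $P_n$ is negative, because $(24/n)\tanh K_1n<12J/T\le2$. As $T\to0$, every $Q_re^{D/T}$ tends to infinity. Each of the four equations $Q_r=e^{-D/T}$ therefore has a root.

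Let $T_-(D)$ and $T_+(D)$ be the lowest and the highest of all these roots. They do not depend on $J_2$, and $0<T_-\le T_+<6J$. The first equation has a single root $T_\infty(D)$, given by

$$3e^{-6J/T_\infty}+e^{-(3J+D)/T_\infty}=1.\tag{10}$$

This is the elementary compensation condition for a frozen $\sigma$ sublattice.

**Theorem 1.** *Let $H=0$ and $J_2\ge0$.*

*(a) If $D\le-3J$, there is no compensation point.*

*(b) If $D>-3J$, every compensation point satisfies*

$$T_-\le T_{\rm comp}\le T_+,\qquad T_{\rm comp}\le3J_2+\tfrac32J.\tag{11}$$

*One exists if $J_2>\kappa T_+$, and in particular if $J_2\ge2.7J$. All are regular if $J_2>2T_+$.*

*(c) If $D\ge-2J$, then $T_-=T_\infty$ and $T_+<1.1\,T_\infty$. Hence every compensation point satisfies*

$$T_\infty\le T_{\rm comp}<1.1\,T_\infty.\tag{12}$$

*There is one if $J_2\ge T_\infty/2$, and there is none if $J_2<T_\infty/3-J/2$.*

*Proof.* (a) All three $P_n$ are smaller than $u^3$. For $P_6$ this is clear. For $P_4$ it reads $u^5-2u^4+4>0$, which holds at the minimum $u=8/5$. For $P_2$ it reads $u^4-5u^2+7>0$, and this quadratic in $u^2$ has no real root. Since $e^{-D/T}\ge u^3$, Lemma 1 gives $M<0$ whenever $m>0$, and $M=0$ otherwise.

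(b) By Lemma 1, wherever $m>0$ we have $M>0$ below $T_-$ and $M<0$ above $T_+$. This proves the first part of (11). If $J_2>\kappa T_+$, Lemma 2 gives $m>0$ on an interval $(0,T']$ with $T'>T_+$, so $M$ vanishes or changes sign in that interval. Regularity follows from Lemma 3.

The second part of (11) comes from the standard mean-field bound. Let $\xi=K_2\sum\tau_k+K_1\sum S_j$ be the local field on $\tau_i$, so that $m=\langle\tanh\xi\rangle$. With a prime denoting the model without $\tau_i$,

$$\langle\xi-\tanh\xi\rangle=\frac{\langle\xi\cosh\xi-\sinh\xi\rangle'}{\langle\cosh\xi\rangle'}\ge0.$$

Here we used the Griffiths inequality and the nonnegative Taylor coefficients of $\xi\cosh\xi-\sinh\xi$. Thus $m\le12K_2m+6K_1\langle S\rangle$. If $m>0$ and $M\le0$, then $\langle S\rangle\le m/2$ and so $1\le12K_2+3K_1$. Every compensation point is such a temperature or a limit of them.

(c) Put $y=J/T$, $y_\infty=J/T_\infty$ and $\alpha=-D/J\le2$. Since $2u^2\le u^3+32/27$,

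$$\frac d{dy}(P_6-u^\alpha)\ge3u^3+9u^{-3}-2u^2\ge6\sqrt2-\frac{32}{27}>7.3.\tag{13}$$

At $u=1.46$ we have $P_6>u^2$, so $y_\infty<0.38$. We also have the identities

$$P_2-P_6=\frac{(u^2-1)^2(3-u^2)}{u^3},\qquad P_4-P_6=\frac{(u-1)^2(3+2u+u^2-u^4)}{u^3}.\tag{14}$$

First let $y>y_\infty$. If $u\le\sqrt3$, both differences are nonnegative, so $Q_r\ge P_6>u^\alpha$ for every $r$. If $u\ge\sqrt3$, then $P_6>u^2$, $P_4>u^2$ and

$$8(Q_3-u^2)=u(3u^2-8u+25)-35u^{-1}-9u^{-3}\ge19\sqrt3-22>0.$$

Again every $Q_r$ exceeds $u^\alpha$. Hence $T_-=T_\infty$.

Next let $y\le y_\infty/1.1$, so that $y<0.35$ and $u<1.42$. From (14),

$$2(P_2-P_6)-3(P_4-P_6)=\frac{(u-1)^2(u^4-4u^3+u^2+6u-3)}{u^3}\ge0,$$

because the quartic is concave on $[1,1.42]$ and positive at both ends. It follows from (5) that $Q_r-P_6\le\frac{31}{48}(P_2-P_6)$. Moreover,

$$P_2-P_6=8\sinh y\,\big(1-\cosh2y+\tfrac12\sinh2y\big)\le(8-4\sqrt3)\sinh y.$$

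Since $\sinh y<1.021y$ in this range, $Q_r-P_6<0.71y$. Together with (13) this gives

$$Q_r-u^\alpha<0.71y-7.3(y_\infty-y)\le0.71y-0.73y<0.$$

Hence $T_+<1.1T_\infty$. The remaining statements follow from (b) and $1.1\kappa<1/2$. ∎

As an example take $D=2J$, the value used in [1]. Equation (10) gives $T_\infty=4.13\ldots J$. Each equation $Q_r=e^{-D/T}$ has a single root, since its two sides vary with $T$ in opposite directions. At $T=4.37J$ all $Q_r$ are below $0.630$, while $e^{-D/T}>0.632$. Therefore, for any $J_2\ge0$,

$$4.13J<T_{\rm comp}<4.37J.$$

There is no compensation point for $J_2\le0.87J$, and there is one for every $J_2\ge1.96J$.

For strong coupling we can say more.

**Theorem 2.** *Let $H=0$ and fix $D>-3J$. For all sufficiently large $J_2$ there is exactly one compensation point. It is a simple zero of $M$, and as $J_2\to\infty$,*

$$T_{\rm comp}=T_\infty+[A+o(1)]\,e^{-6J_2/T_\infty},\qquad A=\frac{6c_4\,[W(4)/W(6)]^6}{|dc_6/dT|}\bigg|_{T=T_\infty}.\tag{15}$$

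*Proof.* We have

$$c_6=\frac{e^{\beta\varepsilon}(1-3e^{-6\beta J})-1}{2W(6)},\qquad W(6)=1+e^{\beta\varepsilon}(1+e^{-6\beta J}).\tag{16}$$

The only zero of $c_6$ is $T_\infty$, and $dc_6/dT<0$ there. By (9), $2M\to c_6$ uniformly on $[T_-,T_+]$, so all compensation points tend to $T_\infty$.

On a small complex disc around $\beta=1/T_\infty$, independent of $J_2$, we still have $|W(n)|\le|W(6)|$. The expansion of Lemma 3 then converges on the disc, with $\ell=2\,\mathrm{Re}\,K_2$. Thus $2M$ is analytic there and tends uniformly to $c_6$. By Rouché's theorem it has exactly one zero in the disc, and that zero is simple. Equation (9) shows that $T_{\rm comp}-T_\infty$ is exponentially small in $J_2$. Linearizing $c_6$ in (9) now gives (15). ∎

### 4.2 Dependence on the crystal field near $D=-3J$

Close to the boundary $D=-3J$ an arbitrarily weak $J_2$ is enough for compensation, and $T_{\rm comp}$ can depend strongly on it.

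**Theorem 3.** *Let $H=0$ and fix any $J_2>0$. For all sufficiently small $\varepsilon=D+3J>0$ there is a regular compensation point. As $\varepsilon\to0$, every compensation point satisfies*

$$\frac\varepsilon{T_{\rm comp}}=[1+o(1)]\Big(3e^{-6J/T_{\rm comp}}+\frac18e^{-6J_2/T_{\rm comp}}\Big),\tag{17}$$

*and therefore*

$$T_{\rm comp}=[1+o(1)]\,\frac{6\min(J,J_2)}{\ln(J/\varepsilon)}.\tag{18}$$

*Proof.* On any interval $[t,6J]$ with $t>0$ we have $Q_r<u^3$, while $e^{-D/T}\to u^3$ uniformly. Hence $T_+\to0$, and Theorem 1(b) gives existence and regularity.

At a compensation point $K_1$ and $K_2$ tend to infinity, so (9) forces $c_6\to0$. By (16), $\beta\varepsilon\to0$ and $W(6)\to2$. Then $W(4)\to1$ and $c_4\to-1/3$, and (9) gives $c_6=[1+o(1)]e^{-6\beta J_2}/32$. Inserting this in (16) yields (17). Taking logarithms yields (18). ∎

### 4.3 Dependence on the external field ($J_1$–$J_2$–$D$–$H$ model)

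By symmetry we may take $H>0$. For $D>-3J$ and $H<6J$, define $T_*(H)$ by

$$\big[1+2\cosh(H/T_*)\big]e^{-6J/T_*}+e^{-(3J+D)/T_*}=1.\tag{19}$$

The left side increases with $T_*$ and with $H$. The root is therefore unique, and it decreases from $T_\infty$ to zero as $H$ goes from zero to $6J$.

**Theorem 4.** *(a) If $H>0$, every translation-invariant Gibbs state has $M>0$ at every temperature.*

*(b) Let $D>-3J$, $0<H<6J$ and $J_2\ge2.7J$. There is a temperature $T_D\in(0,6J]$ at which two phases with opposite orientations of the $\sigma$ sublattice coexist:*

$$m^+\ge\sqrt{1-\kappa T_D/J_2},\qquad m^-\le-\sqrt{1-\kappa T_D/J_2}.$$

*As $J_2\to\infty$, every such temperature tends to $T_*(H)$.*

*Proof.* (a) Let $\mathcal P(b)$ be the logarithm of the partition function per site in a periodic box. It is even in $b$, and $\mathcal P''$ is the variance of the total moment divided by the volume. Given $\tau$, the $S$ spins are independent. Hence $\mathcal P''\ge v/2$ on $[0,b]$, where $v>0$ is the minimum of $f'(x)$ for $|x|\le6K_1+b$. It follows that $\mathcal P(b)-\mathcal P(0)\ge vb^2/4$, also in infinite volume. The magnetization of a translation-invariant Gibbs state is the slope of a supporting line of this convex function [9]. Thus $M\ge vb/4>0$.

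(b) We use the gap in the allowed values of $m$ to force a transition, an idea familiar from [15]. By Lemma 2, $|m^\pm|\ge m_0=(1-6\kappa J/J_2)^{1/2}>0$ on $(0,6J]$. The sets

$$I_+=\{T:m^+\ge m_0\},\qquad I_-=\{T:m^-\le-m_0\}$$

cover this interval, and they are closed in it by semicontinuity. If both are nonempty they intersect, and Lemma 2 gives the stated bounds at a common point.

The odd part of the interaction (2) is described by

$$\psi(n)=\varphi(n)-\varphi(-n)=\int_{-b}^b\Big[f(K_1n+s)-\frac n{12}\Big]ds,\qquad|\psi(n)|\le3b.\tag{20}$$

At $T=6J$ we have $K_1=1/12$, so $\psi$ decreases with $n$. The weight of the model is then that of its spin-reversed copy times a decreasing function. FKG gives $m^-\le-m^+$, so $m^-\le0$ and $6J\in I_-$.

Reversing all $\tau$ preserves the entropy and the $J_2$ energy. The variational principle [9] therefore gives $\langle\psi(n_j)\rangle\ge0$ in $\mu^+$ and in $\mu^-$. If either state has $m>0$, then by (7) the probability that $n_j\ne6$ is at most $3(1-m)\le3\kappa T/J_2$. If it has $m<0$, the same bound holds for $n_j\ne-6$. With $\Psi(T)=\psi(6)/b$ we obtain

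$$m>0\ \Rightarrow\ \Psi\ge-\frac{18\kappa T}{J_2},\qquad m<0\ \Rightarrow\ \Psi\le\frac{18\kappa T}{J_2}.\tag{21}$$

From (2), $H\Psi\to\min(\varepsilon,H,6J-H)>0$ as $T\to0$. So $m<0$ is impossible at low temperatures, and $I_+$ is nonempty.

At a coexistence temperature both parts of (21) apply, and $|\Psi(T_D)|\le108\kappa J/J_2$. The function $\Psi$ is continuous, is independent of $J_2$, and has a positive limit at $T=0$. Its only zero is $T_*$, because

$$e^{\varphi(6)}-e^{\varphi(-6)}=2e^{\beta\varepsilon}\sinh(b/2)\,\big[1-(1+2\cosh b)e^{-6\beta J}-e^{-\beta\varepsilon}\big].$$

Hence $T_D\to T_*$. ∎

Part (a) shows that the zeros of $M$ found in [1] by warming the system in a field are not equilibrium zeros. Their behavior is what one expects of a metastable branch. If the $\sigma$ spins are frozen in their low-temperature orientation, $M$ vanishes at the root of (10) with $3J$ replaced by $3J+H$. For $D=0$ this root is $(3J+H)/\ln[(1+\sqrt{13})/2]$, which is linear in the field, as observed in [1]. It lies above $T_*(H)$, where that orientation no longer has the lower free energy.

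## 5. Conclusions

We have proved that the cubic mixed Ising ferrimagnet has a compensation point for some $J_2\ge0$ exactly when $D>-3J$. For $D\ge-2J$ the smallest $J_2$ that produces one lies between $T_\infty/3-J/2$ and $T_\infty/2$, and no choice of $J_2$ moves it by more than ten percent. Near $D=-3J$ it follows instead the logarithmic law (18), which is proportional to $J_2$ when $J_2<J$. Any external field removes the equilibrium compensation point. For $J_2\ge2.7J$ and $|H|<6J$ it is replaced by a first-order transition, whose strong-coupling limit is the curve (19).

Three questions are left open. For $\kappa T_+<J_2\le2T_+$ we prove that $M$ changes sign inside the ordered phase, but we do not exclude that it does so by a jump. We have not shown that the values of $J_2$ giving compensation form a single interval. Finally, the compensation line found numerically at $J_2=0$ [4] must obey (11), but its existence remains unproved.
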